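\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ck}{\mathsf{C}^{(k_1,k_2)}}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
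\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pacc}{p_{\mathrm{acc}}}

\title{The Space Complexity of Counting Logics with Restricted Requantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The counting logic $\Ck$ has $k_1$ variables that may be requantified and $k_2$ variables that may not. Ra{\ss}mann, Schindling, and Schweitzer showed that equivalence of $n$-vertex graphs in this logic can be decided in polynomial time and space $O(n^{k_1}\log n)$.

We lower the space to $O(n^{k_1-1}\log n)$ for all graphs and, for $k_1\geq3$, to $O(q\,n^{k_1-2}\log n)$ for graphs with color classes of size at most $q$. The time remains polynomial. The second bound also improves on the Weisfeiler-Leman algorithm, which is the case $k_2=0$. It is obtained by replacing the coloring of tuples with a generating set of small total rank for a matrix algebra.

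For every $k_1\geq3$ and every $k_2$, we show that the exponent $k_1-2$ is optimal for color classes of polylogarithmic size, unless for some $\delta>0$ time $2^N$ can be simulated simultaneously in time $2^{O(N)}$ and space $2^{(1-\delta)N}$. For arbitrary graphs, this leaves a gap of one in the exponent.
\end{abstract}

\section{Introduction}

Finite variable counting logics connect descriptive complexity with the graph isomorphism problem. Two graphs satisfy the same sentences of the $k$-variable counting logic $\mathsf{C}^k$ exactly if the $(k-1)$-dimensional Weisfeiler-Leman algorithm fails to distinguish them~\cite{CFI,IL}. The algorithm keeps a color for each $(k-1)$-tuple of vertices, so its memory grows by a factor of $n$ with every variable.

Ra{\ss}mann, Schindling, and Schweitzer~\cite{RSS} traced this growth to \emph{requantification}, the reuse of a variable within its own scope. In their logic $\Ck$, only $k_1$ of the $k_1+k_2$ variables may be requantified. Their main theorem states that $\Ck$-equivalence can be decided in polynomial time and space $O(n^{k_1}\log n)$, so that the exponent does not depend on $k_2$. They leave open whether each requantifiable variable must cost a linear factor. In this paper we ask for the right exponent.

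\subparagraph*{Results and techniques}
First, we observe that one requantifiable variable is free: polynomial time and space $O(n^{k_1-1}\log n)$ suffice for all $k_1\geq1$ and $k_2\geq0$ (Theorem~\ref{thm:general}). For $k_2=0$ this is the usual Weisfeiler-Leman bound. We combine it with the idea from~\cite{RSS} of recomputing everything that depends on a further non-requantifiable variable.

Our main result goes below the size of the Weisfeiler-Leman coloring. For $k_1\geq3$ and graphs with color classes of size at most $q$, we decide $\Ck$-equivalence in polynomial time and space
\[
O\bigl(q\,n^{k_1-2}\log n\bigr)
\]
(Theorem~\ref{thm:main}). For bounded $q$ this saves a factor of $n^2$ over~\cite{RSS} and, when $k_2=0$, a factor of $n$ over the standard algorithm. For example, the $2$-dimensional Weisfeiler-Leman test then needs only $O(n\log n)$ bits. To prove this, we regard sets of tuples as matrices. Inside a color class we store the coloring explicitly. Between color classes we store a matrix only if its range contains something new, and then only the new part. The ranks of these parts add up to $O(n^{k_1-2})$. All other colors are recomputed by color refinement on two rows or columns at a time, and the recomputation has constant depth.

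Finally, we show that the exponent $k_1-2$ cannot be lowered for any $k_2$, even for color classes of polylogarithmic size, without a general improvement in the time-space simulation of Turing machines (Theorem~\ref{thm:lower}). Some hypothesis is needed unless one separates L from P. Under ours, the optimal exponent is exactly $k_1-2$ for small color classes, and it lies between $k_1-2$ and $k_1-1$ for arbitrary graphs (Corollary~\ref{cor:exponent}). We have not been able to close this last gap.

\subparagraph*{Outline of the paper}
After the preliminaries (Section~\ref{sec:prelim}), we reduce equivalence to a refinement problem and derive the bound for arbitrary graphs (Section~\ref{sec:general}). We then prove the main theorem (Section~\ref{sec:classes}) and the lower bound (Section~\ref{sec:lower}), and end with open questions (Section~\ref{sec:outlook}).

\subparagraph*{Further related work}
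Schindling~\cite{Schindling} characterizes $\Ck$-equivalence by homomorphism counts. We are not aware of an earlier improvement of the space bound of~\cite{RSS}.

\emph{(Matrix algebras)} Lichter, Ponomarenko, and Schweitzer~\cite{LPS} used the algebra generated by the color classes to bound the iteration number of the $2$-dimensional algorithm. Grohe, Lichter, and Neuen~\cite{GLN} extended this to higher dimensions, and we use their encoding of sets of tuples as block diagonal matrices. The best bound for $\mathsf{C}^k$ is now $O(n^{k-2})$ rounds, due to D\"oring and Neuen~\cite{DN}. Recursion over the rounds turns it into space $O(n^{k-2}\log n)$, but takes exponential time. Refining a single row amounts to color refinement with an individualized vertex, compare~\cite{RS}.

\emph{(Lower bounds)} Grohe~\cite{Grohe} proved that $\mathsf{C}^k$-equivalence is P-complete for $k\geq2$. An unconditional time lower bound of $n^{\Omega(k)}$ appears in~\cite{OpenAI}. Curticapean, Liu, Neuen, and Seppelt~\cite{CLNS} rule out time $O(n^{k-2-\varepsilon})$ on multitape Turing machines for $k\geq4$, and they match the iteration bound of~\cite{DN}. They simulate machines by parity equations whose variables are addressed by blocks of bits with a checksum. Section~\ref{sec:lower} has the same architecture, and for $k_2=0$ and $k_1\geq4$ the exponent of the simulation is theirs. We give a self-contained version because we need it for all $k_2$, for $k_1=3$, and with small color classes. It also draws on the gadgets of~\cite{CFI}, the grids of~\cite{Furer}, and the one-way switches of~\cite{Grohe}.

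\section{Preliminaries}\label{sec:prelim}

\paragraph*{General notation.}
We write $[n]=\{1,\dots,n\}$. For a tuple $\bar x$, the tuple $\bar x[i/w]$ has $w$ in place of its $i$-th entry, and $\bar x_{-i}$ omits that entry. An equivalence relation \emph{refines} another if it is contained in it. The parameters $k_1,k_2$ are fixed, and constants may depend on them.

\paragraph*{Graphs.}
Graphs are finite, simple, and vertex-colored, with positive integers as colors. A \emph{color class} is the set of vertices of one color. The \emph{atomic type} of a tuple records the colors of its entries and the equalities and adjacencies among them.

\paragraph*{Logic and pebble game.}
The logic $\Ck$ is first-order logic with counting quantifiers over the variables $x_1,\dots,x_{k_1},y_1,\dots,y_{k_2}$, where no $y_j$ occurs both free and bound or is quantified within its own scope. A \emph{configuration} on $G,H$ is a pair $(\alpha,\beta)$ of partial assignments with the same domain. We call $G,\alpha$ and $H,\beta$ \emph{$\Ck$-equivalent} if they agree on all formulas whose free variables are assigned and which quantify no assigned $y_j$.

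The game $\BP_{(k_1,k_2)}(G,H)$ has a \emph{reusable} pebble pair for each $x_i$ and a \emph{non-reusable} pair for each $y_j$. In a round, Spoiler (S) takes a reusable pair or a non-reusable pair that has not been placed. Duplicator (D) names a bijection $f\colon V(G)\to V(H)$, and (S) puts the pair on $w$ and $f(w)$ for a vertex $w$ of his choice. He wins if $|G|\neq|H|$ or if the pebbled tuples ever have different atomic types. Otherwise (D) wins.

\begin{theorem}[{\cite[Section 3]{RSS}}]\label{thm:game}
$G,\alpha$ and $H,\beta$ are $\Ck$-equivalent if and only if (D) wins $\BP_{(k_1,k_2)}(G,H)$ from $(\alpha,\beta)$.
\end{theorem}

\paragraph*{Computing with oracles.}
Space is measured in bits, and the input is read-only. Given a test for an equivalence relation on a set of polynomial size, $O(\log n)$ additional bits and polynomially many tests suffice to enumerate its classes by their least elements. They also suffice to decide whether two lists of polynomial length contain each class equally often. When procedures call each other to constant depth, their space bounds add up and polynomial time is preserved.

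\section{Saving One Variable}\label{sec:general}

We begin by isolating the task that remains once the non-requantifiable variables are fixed.

\begin{definition}
Let $k\geq1$, let $G_1,G_2$ be disjoint graphs of order $n$, and let $\Omega_j$ be the disjoint union of $V(G_1)^j$ and $V(G_2)^j$. In particular, $|\Omega_0|=2$. An equivalence relation $\theta$ on $\Omega_k$ is
\begin{itemize}
\item \emph{permutable} if related tuples remain related when the same permutation is applied to their coordinates, and
\item \emph{stable} if for all related $\bar x,\bar x'$ and all $i\in[k]$ there is a bijection $f$ between the respective vertex sets such that $\bar x[i/w]$ and $\bar x'[i/f(w)]$ are related for all $w$.
\end{itemize}
In the \emph{$k$-refinement problem}, we have an oracle for a permutable equivalence relation $\lambda$ on $\Omega_k$ that refines equality of atomic types. We must decide whether two given tuples are related by the coarsest stable refinement $\sim$ of $\lambda$.
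\end{definition}

The relation $\sim$ is obtained by iterated refinement. Being unique, it is again permutable.

\begin{lemma}\label{lem:reduction}
Suppose the $k_1$-refinement problem for graphs of order $n+1$ with color classes of size at most $q$ can be solved in polynomial time and space $S\geq\log n$. Then $\Ck$-equivalence of configurations on graphs of order $n$ with color classes of size at most $q$ can be decided in polynomial time and space $O(S)$.
\end{lemma}
\begin{proof}
Add an isolated vertex of a new color to both graphs, and put all unplaced reusable pebbles on these vertices. This does not change the winner. Indeed, (D) can extend her bijections to the new vertices and ignore moves onto them, and conversely her winning bijections must match the new vertices. We may assume that the non-reusable pairs are placed in the order $y_1,y_2,\dots$.

For $0\leq l\leq k_2$, consider triples $(F,\bar y,\bar x)$, where $F$ is one of the two graphs, $\bar y\in V(F)^l$, and $\bar x\in V(F)^{k_1}$. Let $\sim_l$ relate two triples if (D) wins from the corresponding position. This is an equivalence relation by Theorem~\ref{thm:game}. Let $\lambda_l$ relate $(F,\bar y,\bar x)$ and $(F',\bar y',\bar x')$ if $\bar y\bar x$ and $\bar y'\bar x'$ have the same atomic type and, in case $l<k_2$, some bijection $f$ satisfies
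\[
(F,\bar yw,\bar x)\sim_{l+1}(F',\bar y'f(w),\bar x')\quad\text{for all }w.
\]

Fix $(F,\bar y)$ and $(F',\bar y')$, and let $G_1,G_2$ be disjoint copies of $F,F'$. Then $\lambda_l$ and $\sim_l$ induce relations on $\Omega_{k_1}$. The first is permutable because the reusable pebbles are interchangeable, and the second is a stable refinement of it. Conversely, every stable refinement of $\lambda_l$ gives (D) a winning strategy. She stays inside the relation while (S) moves reusable pebbles, and she reaches $\sim_{l+1}$ when he places $y_{l+1}$.

Hence testing $\sim_l$ is a refinement problem with oracle $\lambda_l$. A test of $\lambda_l$ needs $O(\log n)$ bits and polynomially many tests of $\sim_{l+1}$. This recursion has depth $k_2+1$.
\end{proof}

We now fix an instance of the $k$-refinement problem and pass to shorter tuples. For $\bar a,\bar a'\in\Omega_{k-1}$, write $\bar a\sim\bar a'$ if some bijection $f$ satisfies $\bar aw\sim\bar a'f(w)$ for all $w$. This equivalence relation is permutable and refines equality of atomic types. Since $\sim$ is stable and permutable on $\Omega_k$,
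\begin{equation}\label{eq:delete}
\bar x\sim\bar x'\quad\text{implies}\quad\bar x_{-i}\sim\bar x'_{-i}\text{ for all }i\in[k].
\end{equation}

Call an equivalence relation $\theta$ on $\Omega_{k-1}$ \emph{sound} if $\sim$ refines it. Let $\hat\theta$ relate $\bar x,\bar x'\in\Omega_k$ if $\lambda$ relates them and $\theta$ relates $\bar x_{-i}$ and $\bar x'_{-i}$ for all $i$. Let $\step(\theta)$ relate $\bar a,\bar a'\in\Omega_{k-1}$ if $\theta$ relates them and, for each $i\in[k]$, inserting all possible vertices at position $i$ yields the same multiset of $\hat\theta$-classes for $\bar a$ as for $\bar a'$. With oracles for $\theta$ and $\lambda$, both relations can be tested in logarithmic space.

\begin{lemma}\label{lem:step}
If $\theta$ is sound, then so is $\step(\theta)$. If moreover $\step(\theta)=\theta$, then $\hat\theta$ equals $\sim$.
\end{lemma}
\begin{proof}
By~\eqref{eq:delete}, the relation $\sim$ refines $\hat\theta$. If $\bar a\sim\bar a'$, then by permutability the insertions at any position yield the same multiset of $\sim$-classes, and hence of $\hat\theta$-classes. So $\step(\theta)$ is sound. If $\step(\theta)=\theta$, then $\hat\theta$ is a stable refinement of $\lambda$, and therefore refines $\sim$.
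\end{proof}

\begin{theorem}\label{thm:general}
For $k_1\geq1$ and $k_2\geq0$, $\Ck$-equivalence of configurations on graphs of order $n$ can be decided in polynomial time and space $O(n^{k_1-1}\log n)$.
\end{theorem}
\begin{proof}
Let $k=k_1$. Start with the relation on $\Omega_{k-1}$ that has a single class, and apply $\step$ until nothing changes. This takes at most $2n^{k-1}$ rounds, and only the tables of two consecutive relations are kept. Lemmas~\ref{lem:step} and~\ref{lem:reduction} give the claim.
\end{proof}

\section{The Role of Color Classes}\label{sec:classes}

In this section $k\geq3$, and all color classes of $G_1$ and $G_2$ have size at most $q\leq n$. We will find a sound fixed point of $\step$ without ever storing its table.

\subsection*{Tuples as matrices}

Write the elements of $\Omega_{k-1}$ as $\bar auv$ with a \emph{prefix} $\bar a\in\Omega_{k-3}$. We regard a function $M\colon\Omega_{k-1}\to\mathbb{R}$ as a square matrix indexed by $\Omega_{k-2}$. Its entry at $(\bar au,\bar av)$ is $M(\bar auv)$, and its entries between different prefixes are zero. Thus $M$ is block diagonal with one \emph{slice} for each prefix, and
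\[
(MM')(\bar auv)=\sum_w M(\bar auw)\,M'(\bar awv).
\]
Subsets of $\Omega_{k-1}$ are identified with $0/1$-matrices, and $\ran M$ denotes the column space of $M$.

For an equivalence relation $\theta$ on $\Omega_{k-1}$, let $\langle\theta\rangle$ be the linear span of its classes. Put $\cI=\langle\sim\rangle$, so that $\theta$ is sound exactly if $\langle\theta\rangle\subseteq\cI$. Let $E_c$ be the diagonal $0/1$-matrix that selects the indices $\bar au$ with $u$ of color $c$. A matrix $M$ has \emph{type} $(c,c')$ if $M=E_cME_{c'}$.

\begin{lemma}\label{lem:algebra}
The space $\cI$ contains the identity $I$ and all $E_c$, and it is closed under products and transposition.
\end{lemma}
\begin{proof}
The entries of $I$ and $E_c$ depend only on atomic types, and closure under transposition follows from permutability. Let $\bar auv\sim\bar a'u'v'$, and choose $f$ with $\bar auvw\sim\bar a'u'v'f(w)$ for all $w$. By~\eqref{eq:delete} and permutability, $\bar auw\sim\bar a'u'f(w)$ and $\bar awv\sim\bar a'f(w)v'$. For $M,M'\in\cI$, the sums defining $MM'$ at the two tuples therefore agree term by term.
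\end{proof}

Multiplication from one side acts on each row, or on each column, separately. This is what makes it cheap.

\begin{lemma}\label{lem:row}
Let $\cR\subseteq\cI$ be a family of polynomially many $0/1$-matrices, and let $\cA$ be the algebra generated by $\cR$ and $I$. Every sound $\theta$ has sound refinements $\row(\theta)$ and $\col(\theta)$ with
\[
\langle\theta\rangle\cA\subseteq\langle\row(\theta)\rangle\qquad\text{and}\qquad\cA\langle\theta\rangle\subseteq\langle\col(\theta)\rangle.
\]
Given oracles for $\theta$ and $\cR$, both can be tested in polynomial time and space $O(n\log n)$.
\end{lemma}
\begin{proof}
Put $\theta_0=\theta$. Let $\theta_{t+1}$ relate two tuples if $\theta_t$ does and if $CR$ has the same value on them for every class $C$ of $\theta_t$ and every $R\in\cR$. Each $\theta_t$ is sound by Lemma~\ref{lem:algebra}. Let $\row(\theta)$ be the limit of this sequence. Its span is closed under right multiplication by $\cR$, and hence by $\cA$.

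The value $(CR)(\bar auv)$ depends on $C$ only through the row $\{\bar auw: w\}$. So the restriction of $\theta_{t+1}$ to the union of two rows is determined by the restriction of $\theta_t$. To compare two tuples, we run the refinement on their two rows. This takes tables with at most $2n$ entries and at most $2n$ rounds. For $\col(\theta)$, use the products $RC$ and columns.
\end{proof}

\subsection*{A small generating set}

Let $D$ be the set of tuples $\bar auv$ in which $u$ and $v$ have the same color. The algorithm stores the following object.

\begin{definition}
A \emph{skeleton} consists of a partition $\cD$ of $D$ into sets from $\cI$ and of nonzero matrices $L_1,\dots,L_t$, called \emph{links}, of the form
\[
L_s=(I-\Pi_{s-1})Z_s.
\]
Here $Z_s\in\cI$ is a $0/1$-matrix of some type $(c_s,c_s')$ with $c_s>c_s'$, and $\Pi_s$ is the orthogonal projection onto $P_s=\ran Z_1+\dots+\ran Z_s$.

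The family $\cR$ of the skeleton consists of the matrices $E_c$, the parts of $\cD$, the sets on which a link takes a fixed nonzero value, and all their transposes. We write $\cA$ for the algebra generated by $\cR$ and $I$.
\end{definition}

The algebra $\cA$ contains the links and is closed under transposition.

\begin{lemma}\label{lem:links}
Each link $L_s$ lies in $\cI$ and has type $(c_s,c'_s)$. In particular, $\cR\subseteq\cI$. The ranks of the links sum to at most $2n^{k-2}$, and $\Pi_t=\sum_sL_sK_s$ for some $K_s\in\cA$.
\end{lemma}
\begin{proof}
The space $P_s$ is the orthogonal direct sum of $P_{s-1}$ and $\ran L_s$. So the ranks sum to $\dim P_t\leq|\Omega_{k-2}|=2n^{k-2}$. Moreover, $P_s$ is the range of the positive semidefinite matrix $N_s=\sum_{j\leq s}L_jL_j^\top$. Hence $\Pi_s=N_s\,g_s(N_s)$ for a polynomial $g_s$ that inverts the nonzero eigenvalues of $N_s$.

If the first assertion holds for $L_1,\dots,L_s$, then $\Pi_s$ lies in $\cI$ and commutes with every $E_c$. The assertion for $L_{s+1}$ follows. Finally, take $K_s=L_s^\top g_t(N_t)$.
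\end{proof}

The entries of a link are rational numbers that may be long. However, $\cR$ depends only on which entries are equal and which are zero, so we can reduce them modulo a small prime.

\begin{lemma}\label{lem:storage}
A skeleton can be stored in $O(q\,n^{k-2}\log n)$ bits such that the following tasks take polynomial time and space of the same order:
\begin{enumerate}
\item evaluating a matrix of $\cR$ at a tuple,
\item given an oracle for a $0/1$-matrix $Z\in\cI$ of type $(c,c')$ with $c>c'$, testing whether $\ran Z\subseteq P_t$, and appending the link $(I-\Pi_t)Z$ if not.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|D|\leq2qn^{k-2}$, we can store $\cD$ as a table.

A \emph{cell} is the set of indices $\bar au$ with a fixed prefix and a fixed color of $u$. Every column of $Z_s$ is a $0/1$-vector supported in one cell. Thus $P_t$ is a direct sum of subspaces of the cells. For each cell we store a $0/1$-matrix $B$ whose columns form a basis of its subspace. These matrices have at most $2qn^{k-2}$ entries in total.

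To test $\ran Z\subseteq P_t$ and to extend the bases, we need ranks of $0/1$-matrices with at most $q$ rows and $2q$ columns. Their minors have $O(n\log n)$ bits. Hence the rank is the largest rank modulo a prime below a suitable polynomial bound, and Gaussian elimination finds it in space $O(q^2\log n)$.

It remains to store $L=(I-\Pi_t)Z$. On a cell, $\Pi_t$ equals $B(B^\top B)^{-1}B^\top$, and $\Delta=\det(B^\top B)$ is a positive integer of size at most $n^n$. Every entry of $L$ thus has one of the numbers $\Delta$ as a denominator, and it has absolute value at most $\sqrt n$. Call a prime $p$ \emph{admissible} if it divides none of the $\Delta$. In that case each slice of $L\bmod p$ can be computed in space $O(q^2\log p+\log n)$, and its rank is at most the rank of the corresponding slice of $L$.

Call an admissible prime \emph{faithful} if it keeps the distinct numbers among $0$ and the entries of $L$ distinct. Every prime that is not faithful divides the product of all $\Delta$ and of the numerators of all nonzero differences of these numbers. This product has polynomially many bits, so there is a faithful prime below $n^C$ for a constant $C=C(k)$. We find one by choosing an admissible prime below this bound that maximizes the number of distinct residues of these numbers.

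We store $p$ and the type of $L$. For every slice of $L\bmod p$ of rank $\rho>0$, we store its prefix and a factorization of its part of type $(c,c')$ into matrices of size at most $q\times\rho$ and $\rho\times q$. This takes $O(\rho q\log n)$ bits. By Lemma~\ref{lem:links}, all links together take $O(qn^{k-2}\log n)$ bits. As the primes are faithful, the factorizations allow us to evaluate the matrices of $\cR$.
\end{proof}

\subsection*{The algorithm}

Let $\atp$ denote equality of atomic types on $\Omega_{k-1}$. A skeleton defines the sound relations
\[
\theta=\row(\atp)\qquad\text{and}\qquad\zeta=\row\bigl(\col(\step(\theta))\bigr).
\]
Both can be tested in polynomial time with $O(n\log n)$ bits beyond the space of Lemma~\ref{lem:storage}. Each class of $\zeta$ has a type, because $\zeta$ refines $\atp$. The next lemma shows that the skeleton can be extended as long as $\theta$ is not a fixed point.

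\begin{lemma}\label{lem:saturated}
Suppose that every matrix $Z$ that is a class of $\zeta$ or the transpose of one satisfies the following:
\begin{enumerate}
\item[(i)] if $Z$ has type $(c,c)$, then it is a union of parts of $\cD$,
\item[(ii)] if $Z$ has type $(c,c')$ with $c>c'$, then $\ran Z\subseteq P_t$.
\end{enumerate}
Then $\step(\theta)=\theta$.
\end{lemma}
\begin{proof}
Let $\cM$ be the linear span of $\cA\langle\step(\theta)\rangle\cA$. Lemma~\ref{lem:row} gives $\cM\subseteq\langle\zeta\rangle$. It also gives $\cA\subseteq\langle\theta\rangle$, because $I\in\langle\atp\rangle$. It suffices to show $\cM\subseteq\cA$, since then every class of $\step(\theta)$ is a union of classes of $\theta$.

As $\cA$ contains the $E_c$, it is enough to consider $Y\in\cM$ of some type $(c,c')$. Such a matrix is a linear combination of classes of $\zeta$ of this type. We use induction on $c+c'$. If $c=c'$, then $Y\in\cA$ by~(i). If $c>c'$, then $Y=\Pi_tY$ by~(ii), and Lemma~\ref{lem:links} yields
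\[
Y=E_c\Pi_tY=\sum_{s\,:\,c_s=c}L_s\,\bigl(E_{c'_s}K_sY\bigr).
\]
Each matrix in parentheses lies in $\cM$ and has type $(c'_s,c')$ with $c'_s<c$. By induction it lies in $\cA$, and hence so does $Y$. If $c<c'$, then (ii) for the transposed classes gives $Y=Y\Pi_t$, and we argue in the same way with
\[
Y=\sum_{s\,:\,c_s=c'}\bigl(YK_s^\top E_{c'_s}\bigr)\,L_s^\top.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For $k_1\geq3$ and $k_2\geq0$, $\Ck$-equivalence of configurations on graphs of order $n$ with color classes of size at most $q$ can be decided in polynomial time and space $O(q\,n^{k_1-2}\log n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to solve the refinement problem for $k=k_1$. Start with the skeleton that has $\cD=\{D\}$ and no links. In each round, enumerate the classes of $\zeta$ and their transposes, and look for a matrix $Z$ that violates a condition of Lemma~\ref{lem:saturated}. If $Z$ violates~(i), split the parts of $\cD$ along $Z$. If it violates~(ii), append the link $(I-\Pi_t)Z$. Since $Z\in\cI$, the result is again a skeleton. We keep the old skeleton, which provides the oracle for $Z$, until the new one is complete.

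There are at most $|D|$ rounds of the first kind and $2n^{k-2}$ rounds of the second. When no violation is left, $\hat\theta$ equals $\sim$ by Lemmas~\ref{lem:saturated} and~\ref{lem:step}, and we test it on the two given tuples. Every oracle refers only to the stored skeleton and to $\lambda$, so calls are nested to constant depth. The bounds follow from Lemmas~\ref{lem:row} and~\ref{lem:storage}.
\end{proof}

The small classes need not be given in the input. Color refinement on the disjoint union of the two graphs takes $O(n\log n)$ bits, and two reusable pebble pairs let (S) win whenever a pair covers vertices of different stable colors~\cite{IL}. So $q$ may be taken to be the largest class size after color refinement.

\section{Optimality of the Exponent}\label{sec:lower}

We now encode computations of length $2^N$ into graphs with about $2^{N/(k_1-2)}$ vertices and small color classes.

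\subsection*{Alternating programs}

\begin{definition}
A \emph{program} $\cP$ has a register of $s$ bits, a set of states containing distinct states $\pin$ and $\pacc$, and rules $(p,j,b,b',p_1,p_2)$ with states $p,p_1,p_2$, an index $j\in[s]$, and bits $b,b'$. The pairs $(p,x)$ of a state and a register content are declared \emph{accepting} inductively. The pair $(\pacc,0)$ is accepting, and so is $(p,x)$ if, for some rule as above, $x_j=b$ and both $(p_1,x[j/b'])$ and $(p_2,x[j/b'])$ are accepting. The program \emph{accepts} if $(\pin,0)$ is accepting. Its size $|\cP|$ is $s$ plus the number of states and rules.
\end{definition}

We may assume that every state occurs in a rule and that $\pin$ never occurs as $p_1$ or $p_2$. The following lemma combines the simulation of time by alternating space~\cite{CKS} with the dyadic windows of oblivious simulations~\cite{PF}. Compare also~\cite{CLNS}.

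\begin{lemma}\label{lem:program}
Let $M$ be a deterministic multitape Turing machine that halts within $2^N$ steps on inputs of length $N$. From such an input, one can compute in polynomial time a program with $s=N+O(1)$ that accepts if and only if $M$ does.
\end{lemma}
\begin{proof}
We describe a recursive procedure that works in place on the register and has $O(\log N)$ further bits. A recursive call receives a copy of the register and returns one of constantly many answers. Such a procedure translates into a program of polynomial size. The state holds the further bits and a claimed answer, and the input is built into the rules. At a call, a rule guesses the answer, one successor verifies the guess, and the other continues. If the final answer equals the claimed one, the program erases the register and enters $\pacc$.

Let $M$ idle after halting, and let $h_\tau(t)$ be the position of head $\tau$ at time $t\leq2^N$, with $h_\tau(0)=0$. The procedure answers three kinds of queries:
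\begin{itemize}
\item the state at time $t$,
\item a given bit of $h_\tau(t)\bmod 2^{N+5}$,
\item the symbol at time $t$ in cell $h_\tau(t)+z$ of tape $\tau$, at a \emph{level} $j\leq N+1$ such that $2^j$ divides $t$ and $|z|\leq2^{j+2}$.
\end{itemize}
For a cell query, the register holds $t/2^j$ and the $j+4$ bits of $z$ in two's complement. These are $N+O(1)$ bits. For the other queries it holds $t$.

At $t=0$, all answers can be read off the input. For $t>0$, calls for the state and the scanned symbols at time $t-1$ determine the last transition. This gives the state at time $t$. Calls for the bits of $h_\tau(t-1)$, one at a time with a carry, give any bit of $h_\tau(t)$. For a cell query there are three cases.
\begin{enumerate}
\item If $|z|\leq2^{j+1}$ and $j>0$, ask the same query at level $j-1$.
\item If $|z|\leq2$ and $j=0$, the last transition gives the offset $z'$ of the cell at time $t-1$, with $|z'|\leq3$. If $z'=0$, return the symbol that was written. Otherwise ask for the cell at time $t-1$ and level $0$.
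\item If $|z|>2^{j+1}$, let $t'<t$ be the largest multiple of $2^{j+1}$ below $t$. The head does not visit the cell between $t'$ and $t$. Its offset at time $t'$ is $z'=z+h_\tau(t)-h_\tau(t')$, and $|z'|\leq2^{j+3}$. Compute $z'$ in place modulo $2^{j+5}$: add $h_\tau(t)$ bit by bit, replace $t$ by $t'$, and subtract $h_\tau(t')$ bit by bit. Then ask for the cell at time $t'$ and level $j+1$.
\end{enumerate}
Every call either decreases $t$, or passes from a cell query to a head query or to a lower level. So the procedure terminates. The program verifies that the state at time $2^N$ is accepting.
\end{proof}

\subsection*{A system of parity constraints}

Fix $k_1\geq3$, $k_2\geq0$, and a program $\cP$. Put $r=k_1-1$ and $m=r+k_2$. Pad the register to $s=(r-1)\ell$ bits with $\ell\geq2$, arrange them in $r-1$ rows, and append a checksum row. This identifies register contents with the set $\cX$ of $r\times\ell$ matrices over $\F$ whose columns have even weight. Any $r-1$ entries of such a column determine the remaining one.

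The \emph{ports} are the states and seven new symbols $\rho^1,\dots,\rho^7$ for each rule $\rho=(p,j,b,b',p_1,p_2)$. The rule contributes the \emph{gates} $\{\rho^1,\rho^2,\rho^3\}$ and $\{\rho^5,\rho^6,\rho^7\}$ and the \emph{wires}
\[
(p,\rho^7),\quad(\rho^4,\rho^5),\quad(\rho^4,\rho^6),\quad(\rho^4,\rho^3),\quad(p_1,\rho^1),\quad(p_2,\rho^2).
\]
We call $(\rho^4,\rho^3)$ the \emph{test wire}. Its \emph{shift} $\delta\in\cX$ adds $b+b'$ to bit $j$. All other wires have shift $0$. Let $U$ be the $\F$-space freely generated by the ports, modulo the sums of the gates. Since the gates are disjoint triples, the ports are distinct and nonzero in $U$. For the same reason, the sums $u+u'$ for the wires $(u,u')$ are distinct and nonzero.

A \emph{word} is a sequence of $\ell$ ports that is either constant or of the form $\omega_l$, where $\omega=(u,u')$ is a wire and $\omega_l$ consists of $l$ copies of $u'$ followed by $\ell-l$ copies of $u$. We identify a port with its constant word. Choose a map $\kappa$ from words to the three nonzero vectors of $\F^2$ that is injective on each gate and satisfies $\kappa(\omega_{l-1})\neq\kappa(\omega_l)$. This is possible because $\ell\geq2$.

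We work in $W=W_1\oplus\dots\oplus W_m$. For an \emph{address row} $i\leq r$, let $W_i=U^{[\ell]\times\F}$. For an \emph{apex row} $i>r$, let $W_i=\F^2$. The apex rows will bind the non-reusable pebbles. A word $\bar u$ and a matrix $x\in\cX$ define the \emph{wall} $[\bar u,x]\in W$. In an address row $i$, it has the entry $u_l$ at $(l,x_{il})$ for each $l\in[\ell]$ and zeros elsewhere. In an apex row it equals $\kappa(\bar u)$.

The \emph{lines} are the following two-dimensional subspaces of $W$, for all $x\in\cX$:
\begin{itemize}
\item for a gate, the span of the three walls $[u,x]$ with $u$ in the gate,
\item for a wire $\omega$ and $l\in[\ell]$, the span of $[\omega_{l-1},x]$ and $[\omega_l,x+\delta^{(l)}]$, where $\delta^{(l)}$ is the shift of $\omega$ with all columns but the $l$-th set to zero.
\end{itemize}
The gate, or the pair $(\omega,l)$, is the \emph{shape} of the line. In the second case, the third nonzero vector depends only on $\omega$, $l$, and the $l$-th column $c$ of $x$. We call it the \emph{step} $(\omega,l,c)$. Walls and steps are called \emph{points}. Every point is nonzero in every row.

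A \emph{site} in row $i$ is the projection of a line to $W_i$. An apex row has a single site, and an address row has one site for each shape and each vector in $\F^\ell$.

\begin{lemma}\label{lem:rigid}
Let $v\neq v'$ be points such that, in at least $r-1$ address rows $i$, the components $v_i$ and $v'_i$ lie in a common site. Then $v$ and $v'$ lie on a common line.
\end{lemma}
\begin{proof}
The \emph{pattern} of a wall $[\bar u,x]$ is $\bar u$, and that of a step $(\omega,l,c)$ is $(\omega,l)$. In an address row $i$, a wall is nonzero in all $\ell$ columns and a step in just one. The component determines the pattern, together with the $i$-th row of $x$ or the entry $c_i$. By the checksum, any $r-1$ address components therefore determine the point.

The three points of a line have distinct patterns, and any two of these patterns determine the shape. If $v$ and $v'$ had the same pattern, they would agree in the given rows and so be equal. Thus their patterns differ, and all the given sites have the same shape. One of the two points, say $v$, is a wall, and it lies on a line of this shape. The projection of this line to row $i$ is the only site of this shape that contains $v_i$. Hence $v'$ agrees with a point of the line in $r-1$ address rows, and so it equals that point.
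\end{proof}

The set $\cE$ of \emph{axioms} consists of the walls $[\pin,0]$ and $[\pacc,0]$ and of all steps, with one exception. On the test wire of a rule $(p,j,b,b',p_1,p_2)$, we omit the steps $(\omega,l,c)$ for which column $l$ contains bit $j$ and $c$ gives this bit the value $1-b$. The axiom $e=[\pin,0]$ has \emph{value} $\nu(e)=1$, and all other axioms have value $0$. Note that $|\cE|\leq|\cP|^{O(1)}$.

\begin{lemma}\label{lem:labeling}
If $\cP$ does not accept, then $\nu$ extends to a partial labeling $\mu$ of the points by $\F$ with the following property. Whenever two points of a line are labeled, so is the third, and the three labels sum to zero.
\end{lemma}
\begin{proof}
Label $[p,x]$ by $0$ for each accepting pair $(p,x)$, and label $[\pin,0]$ by $1$. Copy each of these labels along all wires that start at the state, up to and including their other ends. For a rule $\rho=(p,j,b,b',p_1,p_2)$, label $[\rho^3,x']$ by $0$ if $(p_1,x')$ and $(p_2,x')$ are accepting. Copy this label backwards along the test wire for as long as the steps are axioms. If it reaches $[\rho^4,x]$, copy it along the wires to $[\rho^5,x]$ and $[\rho^6,x]$.

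On a line whose step is an axiom, the two walls have the same label or are both unlabeled. On a line whose step was omitted, only the wall on the side of $\rho^3$ can be labeled. At the gate $\{\rho^1,\rho^2,\rho^3\}$, either all three walls have label $0$ or at most one is labeled. If $[\rho^5,x]$ and $[\rho^6,x]$ are labeled, then the rule shows that $(p,x)$ is accepting, and so $[\rho^7,x]$ has label $0$. Otherwise only $[\rho^7,x]$ can be labeled at this gate.
\end{proof}

\subsection*{The graphs}

An axiom involves all $m$ rows, whereas an edge joins only two vertices. We therefore split each axiom into shares, one for every pair of rows.

For a site $X$ in row $i$, let $\cE(X)=\{e\in\cE:e_i\in X\}$. Then $|\cE(X)|\leq3\cdot2^r$ for an address site, while $\cE(X)=\cE$ for an apex site. To keep the apex gadgets small, we take the shares from a code. Let $t=3\cdot2^r(m+1)$, and choose a subspace $\cB\subseteq\F^\cE$ of size $|\cE|^{O(1)}$ such that
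\begin{enumerate}
\item[(B1)] $\cB$ contains $e\mapsto\varphi(e_i)$ for every linear form $\varphi$ on an apex space $W_i$, and
\item[(B2)] every function on at most $t$ axioms extends to an element of $\cB$.
\end{enumerate}
For (B2), embed $\cE$ in a field of characteristic $2$ and order at most $2|\cE|$, and take the traces of the polynomials of degree less than $t$. Then (B1) adds at most two dimensions.

For $\gamma\in\{0,1\}$, we define a graph $H_\gamma$ whose colors are the sites. A vertex at a site $X$ in row $i$ consists of a linear form $\varphi$ on $X$ and of functions $h_j\in\cB|_{\cE(X)}$, for $j\in[m]\setminus\{i\}$, such that
\begin{equation}\label{eq:share}
\sum_{j\neq i}h_j(e)=\varphi(e_i)+\begin{cases}\gamma\,\nu(e)&\text{if }i=1,\\0&\text{otherwise,}\end{cases}\qquad\text{for all }e\in\cE(X).
\end{equation}
Vertices $(\varphi,h)$ and $(\varphi',h')$ at distinct sites $X$ and $X'$, in rows $i$ and $i'$, are adjacent if one of the following holds:
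\begin{itemize}
\item $i\neq i'$, and $h_{i'}=h'_i$ on $\cE(X)\cap\cE(X')$,
\item $i=i'$, and $\varphi=\varphi'$ on $X\cap X'$, and $h_j=h'_j$ on $\cE(X)\cap\cE(X')$ for all $j\neq i$.
\end{itemize}
There are no other edges. The vertices of $H_0$ at a site form a vector space, and those of $H_1$ form a coset of it. Color classes have constant size in address rows and size $|\cP|^{O(1)}$ in apex rows. Both graphs have the same order $n$, with $2^\ell\leq n\leq2^\ell|\cP|^{O(1)}$.

\begin{lemma}\label{lem:spoiler}
If $\cP$ accepts, then (S) wins $\BP_{(k_1,k_2)}(H_0,H_1)$.
\end{lemma}
\begin{proof}
Player (S) only pebbles the zero vertices of $H_0$. These are pairwise adjacent, so the answers of (D) must lie at the same sites and be pairwise adjacent. He puts the non-reusable pebbles on the apex sites. This leaves one pebble for each address row and one spare.

Say that (S) \emph{holds} a point $v$ if each row $i$ has a pebbled site containing $v_i$. The \emph{observed value} of $v$ is then $\sum_i\varphi_i(v_i)$, where the $\varphi_i$ are the linear forms in the answers. If he holds an axiom $e$, then summing~\eqref{eq:share} over all rows cancels the shares, so the observed value is $\nu(e)$. If he holds $v$, he can use the spare pebble to move, row by row, to the projections of any line through $v$. Adjacency preserves the observed value of $v$. Afterwards he holds all three points of the line, and their observed values sum to zero.

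He first holds $[\pin,0]$, which has observed value $1$. Suppose he holds $[p,x]$ with observed value $1$, where $(p,x)$ is accepting. This pair is not $(\pacc,0)$, so let $\rho=(p,j,b,b',p_1,p_2)$ be the last rule in a derivation of least depth. He follows the wire to $[\rho^7,x]$. At the gate, one of $[\rho^5,x]$ and $[\rho^6,x]$ has observed value $1$. From there he follows wires to $[\rho^4,x]$ and to $[\rho^3,x']$ with $x'=x[j/b']$. As $x_j=b$, all steps on the way are axioms of value $0$. After the second gate and one more wire, he holds $[p_1,x']$ or $[p_2,x']$ with observed value $1$. This pair has a derivation of smaller depth, so (D) cannot answer forever.
\end{proof}

\begin{lemma}\label{lem:duplicator}
If $\cP$ does not accept, then (D) wins $\BP_{(k_1+k_2,0)}(H_0,H_1)$, and hence $\BP_{(k_1,k_2)}(H_0,H_1)$.
\end{lemma}
\begin{proof}
There are $m+1$ pebble pairs. Take $\mu$ from Lemma~\ref{lem:labeling} and put $\mu(0)=0$. For a set $S$ of at most $m+1$ sites, let $W_S$ be their span, and let $K(S)$ consist of $0$ and the labeled points in $W_S$.

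We claim that $K(S)$ is a subspace on which $\mu$ is linear. If $S$ misses a row, then $K(S)=\{0\}$. Otherwise, all rows but at most one contain exactly one site of $S$. By Lemma~\ref{lem:rigid}, any two points of $K(S)$ then lie on a common line, and the claim follows from Lemma~\ref{lem:labeling}.

Let $S$ be the set of pebbled sites. Player (D) maintains a linear form $\Phi$ on $W_S$ that agrees with $\mu$ on $K(S)$. She also maintains pairwise adjacent vertices $z_X$ of $H_1$, for $X\in S$, whose linear forms are the restrictions of $\Phi$. A pebble on a vertex $g$ of $H_0$ at $X$ is matched with $g+z_X$. Adjacency is a homogeneous linear condition, so this is a partial isomorphism. The invariant survives the removal of a pebble.

It suffices to extend the invariant from $S$, with $|S|\leq m$, to $S'=S\cup\{Y\}$ for each site $Y\notin S$ separately. Then (D) plays the bijection that is the translation by $z_Y$ at every site $Y$. Since $K(S')\cap W_S=K(S)$, the form $\Phi$ extends to $W_{S'}$ in agreement with $\mu$. It remains to choose the shares of $z_Y$.

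Let $i$ be the row of $Y$. If $Y$ is an address site, put $\cE'=\cE(Y)$. Otherwise let $\cE'$ be the union of the sets $\cE(X)$ over the address sites $X\in S$. In both cases $|\cE'|\leq t$. For $e\in\cE'$, let $J$ be the set of rows with a site $X\in S$ such that $e\in\cE(X)$.
\begin{itemize}
\item If $i\in J$, copy the values $h_j(e)$ from such a site in row $i$.
\item If $i\notin J$, adjacency prescribes $h_j(e)$ exactly for $j\in J$. If there is a row outside $J\cup\{i\}$, use its share to satisfy~\eqref{eq:share}. If there is none, then $e\in K(S')$ and so $\Phi(e)=\nu(e)$. Summing~\eqref{eq:share} over the rows in $J$ then gives~\eqref{eq:share} for row $i$.
\end{itemize}
For an address site, we are done by (B2). Let $Y$ be an apex site. For each pebbled apex row $j$, adjacency prescribes all of $h_j$ as an element of $\cB$, in agreement with the values just chosen. For every other $j\notin\{1,i\}$, extend the chosen values by (B2). Finally, define $h_1$ by~\eqref{eq:share}. It lies in $\cB$ by (B1), and it has the chosen values on $\cE'$.
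\end{proof}

\begin{theorem}\label{thm:lower}
Let $k_1\geq3$, $k_2\geq0$, and $0<\varepsilon<1$. Suppose that, for every constant $c$, $\Ck$-equivalence of graphs with color classes of size at most $(\log n)^c$ can be decided in polynomial time and space $O(n^{k_1-2-\varepsilon})$. Then every language decided by a multitape Turing machine in time $2^N$ can be decided simultaneously in time $2^{O(N)}$ and space $O(2^{(1-\delta)N})$, where $\delta=\varepsilon/(2k_1-4)$.

For $k_2=0$, it suffices to assume this for color classes of a constant size depending only on $k_1$.
\end{theorem}
\begin{proof}
On an input of length $N$, compute the program of Lemma~\ref{lem:program}. Its graphs $H_0,H_1$ have order between $2^{N/(k_1-2)}$ and $2^{N/(k_1-2)}N^{O(1)}$. Their color classes have size $N^{O(1)}$, and constant size if $k_2=0$. By Lemmas~\ref{lem:spoiler} and~\ref{lem:duplicator}, they are $\Ck$-equivalent exactly if the input is rejected.

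A vertex has a description of $N^{O(1)}$ bits, and its color and adjacencies can be read off such descriptions. So each bit of the two graphs can be recomputed on demand in time $2^{O(N)}$ and space $N^{O(1)}$. Running the assumed algorithm in this way takes time $2^{O(N)}$ and space $2^{(1-2\delta)N}N^{O(1)}$.
\end{proof}

We know of no simulation as in the conclusion of the theorem, for any $\delta>0$. The simulation of Williams~\cite{Williams} achieves space $2^{N/2}N^{O(1)}$, but its time bound is exponential in this space. Together with Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}\label{cor:exponent}
Assume that for every $\delta>0$, some language decidable in multitape time $2^N$ cannot be decided simultaneously in time $2^{O(N)}$ and space $O(2^{(1-\delta)N})$. Let $k_1\geq3$ and $k_2\geq0$. Consider the infimum of all $\sigma$ such that $\Ck$-equivalence can be decided in polynomial time and space $O(n^\sigma)$.
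\begin{enumerate}
\item For color classes of size at most $n^a$ with $0<a\leq1$, it lies between $k_1-2$ and $k_1-2+a$.
\item For color classes of size at most $q(n)$, where $(\log n)^{\omega(1)}\leq q(n)\leq n^{o(1)}$, it equals $k_1-2$.
\end{enumerate}
\end{corollary}

\section{Outlook}\label{sec:outlook}

Under the hypothesis of Corollary~\ref{cor:exponent}, each requantifiable variable beyond the third costs exactly one linear factor of space on graphs with small color classes, whatever the number of non-requantifiable variables.

The main remaining question is whether the factor $q$ in Theorem~\ref{thm:main} can be removed. This would give the exponent $k_1-2$ for all graphs. The factor pays for the partition inside a color class and for the vectors that span the links. Already for $\mathsf{C}^3$ on regular graphs, we do not know whether polynomial time and space $O(n^{2-\varepsilon})$ suffice.

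Our algorithms also trade time for space heavily. Their running time is polynomial for fixed $k_1$ and $k_2$, but we have made no attempt to optimize its degree. It would be interesting to know whether the space bound of Theorem~\ref{thm:main} is compatible with a running time close to $n^{k_1+k_2}$.

\end{document}
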